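\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\RR}{\mathrm R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{\'Etale cohomology of Fr\'echet algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare \'etale and topological cohomology for proper schemes over any commutative Fr\'echet algebra whose spectrum is finite-dimensional outside a compact set. This removes the Stein hypothesis from Benoist's comparison theorem. For closed algebras of holomorphic functions on arbitrary complex spaces, we determine exactly when the comparison theorem holds. Over Stein manifolds, we show that properness can be replaced by a generic transversality condition.
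\end{abstract}

\maketitle

\section{Introduction}

\subsection{A comparison theorem for Fr\'echet algebras}

By a theorem of Artin \cite[XVI, 4.1]{SGA4}, the \'etale cohomology of a complex algebraic variety with constructible coefficients can be read off from its space of complex points. Benoist \cite[Theorem 1.1]{Ben3} proved the same for proper schemes of finite presentation over $\cO(S)$, where $S$ is a finite-dimensional Stein space. This article examines how much of these hypotheses is needed. Our first result is that no complex structure on the base is required.

Let $A$ be a commutative Fr\'echet algebra and let $M=M(A)$ be its space of continuous characters. An $A$-scheme $X$ of finite presentation has an analytification $X^{\an}$, which is a topological space over $M$ (see \S\ref{paranal}). We say that $M$ is \emph{finite-dimensional at infinity} if there are a compact set $K\subset M$ and an integer $d$ such that all compact subsets of $M\setminus K$ have dimension $\leq d$.

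\begin{thm}[Theorem \ref{thcompa}]\label{thA}
Let $A$ be a Fr\'echet algebra whose spectrum is finite-dimensional at infinity. For every proper $A$-scheme $X$ of finite presentation, every constructible \'etale sheaf $\LL$ on $X$ and every $k\geq0$, the comparison morphism
\begin{equation}\label{compa}
H^k_{\et}(X,\LL)\to H^k(X^{\an},\LL^{\an})
\end{equation}
is bijective.
\end{thm}

Benoist's theorem is the case $A=\cO(S)$, where $M=S$. Theorem \ref{thA} also covers all commutative Banach algebras, with no restriction on the dimension, and algebras such as $C(T,\cO(S))$ or $C^\infty(T,\cO(S))$ for a manifold $T$. It has a consequence in which finite presentation and constructibility are not assumed.

\begin{cor}[Corollary \ref{corOka}]
Let $A$ be as in Theorem \ref{thA}. For every proper $A$-scheme $X$ and every torsion \'etale sheaf $\LL$ on $X$, the Gelfand transform $A\to C(M)$ induces isomorphisms $H^k_{\et}(X,\LL)\simeq H^k_{\et}(X_{C(M)},\LL)$.
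\end{cor}

\subsection{Application to algebras of holomorphic functions}

Let $S$ be any complex space and let $A\subset\cO(S)$ be a closed subalgebra. Even if $A=\cO(S)$ and $S$ is a manifold, $A$ need not be a Stein algebra \cite{Gra}. The example $S=\C^2\setminus\{0\}$ shows that the space to be compared with $\Spec(A)$ is $M(A)$ rather than $S$. Define the \emph{rank} $\rk(A)\leq\dim_\C S$ as the supremum of the integers $n$ for which there is $a\in A^n$ such that $a(S)\subset\C^n$ has an interior point.

\begin{thm}[Theorem \ref{thiff}]\label{thB}
Let $A$ be a closed subalgebra of $\cO(S)$, for a complex space $S$. Then $\dim M(A)=2\rk(A)$, and the following are equivalent.
\begin{enumerate}
\item[(i)] The rank of $A$ is finite.
\item[(ii)] The morphism \eqref{compa} is bijective for all proper $X$ of finite presentation, all constructible $\LL$ and all $k$.
\item[(iii)] For some prime $\ell$, the map $H^3_{\et}(\Spec(A),\Z/\ell)\to H^3(M(A),\Z/\ell)$ is injective.
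\end{enumerate}
\end{thm}

Thus the comparison theorem holds for every finite-dimensional complex space, Stein or not. It fails for every infinite-dimensional Stein space, including the contractible ones. Since torsion sheaves are filtered colimits of constructible sheaves, we also get a vanishing theorem.

\begin{cor}\label{corvan}
If $S$ is a complex space of dimension $n$, then $H^k_{\et}(\Spec(\cO(S)),\LL)=0$ for all torsion sheaves $\LL$ and all $k>2n$.
\end{cor}

\subsection{Nonproper schemes}

The morphism \eqref{compa} can fail to be bijective when $X$ is not proper \cite[\S4.4]{Ben3}. Over a Stein manifold $S$, we show that this is exceptional. If $Y\to V$ is a morphism of algebraic varieties with $V$ affine, a holomorphic map $\varphi:S\to V^{\an}$ defines an $\cO(S)$-scheme $Y_\varphi:=Y\times_V\Spec(\cO(S))$.

\begin{thm}[Theorem \ref{thnonproper}]\label{thC}
Let $Y\to V$ be any morphism of algebraic varieties, with $V$ smooth and affine, and let $\LL$ be a constructible sheaf on $Y$. There is a partition of $V$ into finitely many smooth locally closed subvarieties with the following property. If $S$ is a Stein manifold and $\varphi:S\to V^{\an}$ is holomorphic and transverse to all of them, then \eqref{compa} is bijective for $X=Y_\varphi$ and all $k$.
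\end{thm}

Every $\cO(S)$-scheme of finite presentation, together with a constructible sheaf, is of the form $Y_\varphi$ with $V=\A^N$. By Sard's theorem, Theorem \ref{thC} applies to $\varphi+c$ for almost all $c\in\C^N$.

We leave three questions unanswered. We do not determine whether transversality is needed when $X$ is an open subset of $\Spec(\cO(S))$. We have no necessary and sufficient condition for general Fr\'echet algebras. Finally, we do not know whether $2n$ can be lowered to $n$ in Corollary \ref{corvan}.

\subsection{Previous works}

The closest results are \cite[Theorem 1.1]{Ben3} and Aoki's theorem \cite[Theorem 4.16]{Aok}, which is the case of Theorem \ref{thA} where $A$ is a Banach algebra, $X=\Spec(A)$ and $\LL$ is constant. Our proof uses neither statement. They were preceded by comparison theorems over Stein compacta \cite{Ben1}, at the generic point of Stein surfaces \cite{Ben2}, and in degree~$2$ \cite{BH}. The first two allow nonproper schemes, but only after a passage to the limit. An infinite-dimensional Stein space for which the comparison fails in degree $1$ appears in \cite{Ben2}. The study of the spectra of the algebras in Theorem \ref{thB} goes back to Bishop \cite{Bis}.

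\subsection{Killing cohomology classes on monic extensions}

Two ideas in our proof are taken from \cite{Ben3}. The first is that it suffices to kill topological cohomology classes on finite flat covers. The second is to do so by downward induction on the degree, lifting a class to a Moore space and then applying Oka theory. The compact part of $M$ is handled by an abstract form of the Mayer--Vietoris argument of \cite{Ben1}.

In \cite{Ben3}, Moore spaces are realized as complements of polynomially convex compact sets, and the covers are built by hand. Arbitrary finite complexes have since been realized as Oka domains \cite{GKW}. We instead map Moore spaces to Oka manifolds that are \emph{affine algebraic varieties}. An Oka principle for Fr\'echet algebras then makes the class \'etale, and \'etale classes are killed by adjoining roots of monic polynomials.

Theorem \ref{thB} needs two further ingredients: pluripotential theory to bound $\dim M$, and a $K$-theoretic integrality argument for the converse. Theorem \ref{thC} rests on a purity statement for nonnoetherian rings with a derivation.

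\subsection{Structure of the article}

Section \ref{secFrechet} concerns Fr\'echet algebras and their Oka principle. Cohomology classes are killed in Section \ref{seckill}, and Theorem \ref{thA} is deduced in Section \ref{seccompa}. Sections \ref{sechol} and \ref{secnonproper}, which are independent of each other, prove Theorems \ref{thB} and \ref{thC}.

\subsection{Conventions}

Algebras are commutative unital $\C$-algebras. Varieties are separated $\C$-schemes of finite type, and schemes of finite presentation are assumed separated. Constructible sheaves have finite stalks. Complex spaces are nonempty, Hausdorff and second-countable; they may be nonreduced or infinite-dimensional. Manifolds are finite-dimensional.

For a topological space, $H^*$ is sheaf cohomology and $\dim$ is covering dimension, for which we refer to \cite[Chapter 3]{Eng}. If $T$ is paracompact and $G$ is finite abelian, then $H^k(T,G)=[T,K(G,k)]$ by \cite{Hub}.

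\section{Spectra of Fr\'echet algebras}\label{secFrechet}

This section sets up the analytification functor, treats the comparison in degree~$0$ (Lemma \ref{lemidem}), and proves an Oka principle (Proposition \ref{propOka}).

\subsection{Preliminaries}\label{parprelim}

We refer to \cite{Gol} for the following facts. A \emph{Fr\'echet algebra} $A$ is complete and Hausdorff for the topology given by submultiplicative seminorms $p_1\leq p_2\leq\cdots$. It is the inverse limit of the Banach algebras $A_n$ obtained by completing it for $p_n$. The spectrum of $A_n$ is the compact space $M_n$ of characters $\chi$ of $A$ with $|\chi|\leq p_n$.

We give $M=M(A)=\bigcup_nM_n$ the direct limit topology. This is the compactly generated refinement of the weak topology, and it is paracompact. Each compact subset of $M$ lies in some $M_n$. We write $\hat a\in C(M)$ for the Gelfand transform of $a\in A$. If $S$ is Stein, then $M(\cO(S))=S$ by \cite{Fo}.

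If $I\subset A$ is an ideal, then $A/\bar I$ is a Fr\'echet algebra whose spectrum is the zero set of $I$. By Arens' theorem \cite{Are}, finitely many elements of $A$ with no common zero on $M$ generate the unit ideal. By Shilov's theorem applied to the $A_n$, every idempotent of $C(M)$ comes from a unique idempotent of $A$.

A compact set $K\subset M$ is \emph{convex} if it contains every $\chi\in M$ such that $|\chi(a)|\leq\sup_K|\hat a|$ for all $a\in A$. In this case, the closure $A_K$ of the image of $A$ in $C(K)$ is a Banach algebra with spectrum $K$. The sets $M_n$ are convex.

\subsection{Monic extensions}

A \emph{monic extension} of a ring $A$ is an algebra
$$B=A[t_1,\dots,t_r]/(P_1,\dots,P_r),$$
where $P_i\in A[t_1,\dots,t_i]$ is monic of positive degree in $t_i$. It is a free $A$-module of finite positive rank. Monic extensions are stable under composition and tensor product, and they lift along surjections of rings.

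If $A$ is a Fr\'echet algebra, so is $B=\varprojlim B\otimes_AA_n$. Its spectrum is the zero set of the $P_i$ in $M\times\C^r$, which is proper over $M$ with finite fibers. We let $K_B\subset M(B)$ denote the preimage of $K\subset M$. It is compact and convex if $K$ is.

\begin{lem}\label{lemaic}
Let $A$ be a ring and let $k,m\geq1$. Each class in $H^k_{\et}(\Spec(A),\Z/m)$ vanishes on some monic extension.
\end{lem}

\begin{proof}
Adjoin a root of every nonconstant monic polynomial, and iterate countably many times. This gives a filtered colimit of monic extensions which is absolutely integrally closed. Such a ring has no higher \'etale cohomology with finite constant coefficients \cite[Section 0GY6]{SP}. We conclude by continuity of \'etale cohomology \cite[Theorem 09YQ]{SP}.
\end{proof}

\subsection{Analytification}\label{paranal}

Let $X$ be a scheme of finite presentation over a Fr\'echet algebra $A$. It comes from a variety $X_0$ over the spectrum $V$ of a finitely generated subalgebra of $A$. The space $X^{\an}:=X_0(\C)\times_{V(\C)}M$ is independent of this model. For a Stein algebra, it underlies the analytification used in \cite{Ben3}.

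The functor $X\mapsto X^{\an}$ preserves fiber products and properness, and it sends \'etale coverings to surjective local homeomorphisms. It therefore defines an exact pullback functor $\LL\mapsto\LL^{\an}$ and the morphisms \eqref{compa}.

\begin{lem}\label{lembc}
Let $f:X\to X'$ be a proper morphism of $A$-schemes of finite presentation and let $\LL$ be constructible on $X$. Then $\RR^qf_*\LL$ is constructible, and $(\RR^qf_*\LL)^{\an}\to\RR^qf^{\an}_*\LL^{\an}$ is an isomorphism.
\end{lem}

\begin{proof}
Constructibility follows by descending to varieties and using proper base change. By the \'etale and topological proper base change theorems, the stalk of our morphism at a point of $X'^{\an}$ is Artin's comparison isomorphism for the fiber of $f$.
\end{proof}

Finitely generated ideals of $A$ need not be closed. We get around this in the manner of Waelbroeck's functional calculus modulo an ideal.

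\begin{lem}\label{lemidem}
If $X$ is finite and of finite presentation over $A$, then $H^0_{\et}(X,\Z/m)\to H^0(X^{\an},\Z/m)$ is bijective.
\end{lem}

\begin{proof}
Replacing $A$ with a monic extension, we may assume that $X=\Spec(A/I)$ with $I=(f_1,\dots,f_r)$. We must match the idempotents of $A/I$ with those of $C(X^{\an})$. If $e\in A$ is idempotent modulo $I$ and vanishes on $X^{\an}$, then $1-e$ is invertible modulo $I$ by Arens' theorem, so $e\in I$. This proves injectivity.

Given an idempotent of $C(X^{\an})$, Shilov's theorem for $A/\bar I$ yields $e\in A$ inducing it. Set $U=\C\setminus\{0,1\}$. The continuous characters of the Fr\'echet algebra $\cO(U,A)$ are the points of $U\times M$, because $\cO(U)\otimes A$ is dense in it. The elements $z-e,f_1,\dots,f_r$ have no common zero there. Hence there are $R,G_j\in\cO(U,A)$ with $(z-e)R(z)=1+\sum_j f_jG_j(z)$. For $z\neq w$, it follows that
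$$R(z)R(w)=\frac{R(z)-R(w)}{w-z}+\sum_jf_j\,\frac{R(z)G_j(w)-R(w)G_j(z)}{w-z}.$$
Set $e'=\frac1{2\pi i}\int_{|z-1|=1/3}R(z)\,dz$. Integrating the identity over $|z-1|=1/3$ and $|w-1|=2/3$ gives $e'^2-e'\in I$. For $\chi\in X^{\an}$, we have $\chi(R(z))=(z-\chi(e))^{-1}$, so $\chi(e')=\chi(e)$.
\end{proof}

\subsection{An Oka principle}

By an \emph{Oka variety} we mean a smooth connected affine variety $W$ such that $W^{\an}$ is an Oka manifold. We use the following property \cite[Theorem 5.4.4]{For}. Let $\Omega$ be a Stein manifold and let $L\subset\Omega$ be compact and $\cO(\Omega)$-convex. A continuous map $G:\Omega\to W^{\an}$ that is holomorphic near $L$ is homotopic to a holomorphic map, through maps arbitrarily close to $G$ on $L$.

For Banach algebras, results like the next one are due to Novodvorskii and Taylor \cite{Tay} for homogeneous targets; see also \cite{Bru}. Davie \cite{Dav} studied the passage to Fr\'echet algebras for groups of invertible elements.

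\begin{prop}\label{propOka}
Let $A$ be a Fr\'echet algebra and let $W$ be an Oka variety. Every continuous map $g:M\to W^{\an}$ is homotopic to $\hat a$ for some $a\in W(A)$.
\end{prop}

\begin{proof}
Embed $W$ in $\A^N$ and let $\rho$ retract a neighborhood of $W^{\an}$ in $\C^N$ onto $W^{\an}$. For a finite subset $x\subset A$, let $\sigma_n(x)\subset\C^x$ be the polynomial hull of $\hat x(M_n)$. If $x\subset y$, we regard functions on $\C^x$ as functions on $\C^y$.

A point of $\varprojlim_x\sigma_n(x)$ is a character bounded by $p_n$, so this limit is $M_n$. By compactness, given a neighborhood of $\hat x(M_n)$, the set $\sigma_n(y)$ projects into it for all large enough $y\supset x$. This is the Arens--Calder\'on trick.

Starting with $M_0=\varnothing$, $A_0=0$ and $g_0=g$, we construct finite sets $x_n\subset A$, holomorphic maps $h_n$ from a neighborhood of $\sigma_n(x_n)$ to $W^{\an}$, and continuous maps $g_n:M\to W^{\an}$ such that:
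\begin{enumerate}
\item[(a)] $g_n=h_n\circ\hat x_n$ on $M_n$;
\item[(b)] the points $a_n=h_n(x_n)\in W(A_n)$ given by the functional calculus satisfy $\|a_{n+1}-a_n\|<2^{-n}$ in $A_n^N$;
\item[(c)] there is a homotopy from $g_n$ to $g_{n+1}$ that stays within $2^{-n}$ of $g_n$ on $M_n$.
\end{enumerate}

Suppose that step $n$ is done, and let $\eta>0$ be small. By the Stone--Weierstrass theorem, there are $x\supset x_n$ and a continuous $Q:\C^x\to\C^N$ with $|Q\circ\hat x-g_n|<\eta$ on $M_{n+1}$. After enlarging $x$, we may assume that $|Q-h_n|<\eta$ on $\sigma_n(x)$ and that $Q(\sigma_{n+1}(x))$ lies in the $\eta$-neighborhood of $g_n(M_{n+1})$.

Choose a cutoff function $\theta$ equal to $1$ near $\sigma_n(x)$ and supported where $h_n$ is defined and $|Q-h_n|<\eta$. For $\eta$ small, the map
$$G=\rho\bigl(\theta h_n+(1-\theta)Q\bigr)$$
is defined on a Stein neighborhood $\Omega$ of $\sigma_{n+1}(x)$. Applying $\rho$ to a linear homotopy joins $g_n|_{M_{n+1}}$ to $G\circ\hat x$, relative to $M_n$. Moreover, $G=h_n$ near some polynomially convex compact neighborhood $L\subset\Omega$ of $\sigma_n(x)$.

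Set $x_{n+1}=x$, and deform $G$ to a holomorphic map $h_{n+1}$ by a homotopy that is very small on $L$. Then (b) holds, because the functional calculus in $A_n$ is continuous for the supremum norm on $L$. We now have a homotopy from $g_n$ to $h_{n+1}\circ\hat x$ on $M_{n+1}$. By Borsuk's homotopy extension theorem, it extends to a homotopy on $M$ starting at $g_n$. Its end $g_{n+1}$ satisfies (a) and (c).

By (b), the $a_n$ converge to a point $a\in W(A)$. By (c), the concatenation of the homotopies extends continuously to each $M_n\times[0,1]$, and hence to $M\times[0,1]$, with end $\hat a$.
\end{proof}

\section{Killing cohomology on monic extensions}\label{seckill}

Let $A$ be a Fr\'echet algebra and let $G$ be a finite abelian group. If $K\subset M$ is closed, we call a class in $H^k(K,G)$ \emph{effaceable} if it vanishes on $K_B$ for some monic extension $B$ of $A$. We prove the following generalization of \cite[Theorem 1.7]{Ben3}.

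\begin{thm}\label{thkill}
If $M$ is finite-dimensional at infinity and $k\geq1$, then every class in $H^k(M,G)$ is effaceable.
\end{thm}

It suffices to treat $G=\Z/m$ with $m\geq2$. We construct the required Oka varieties in \S\ref{parmodels}, deal with compact sets in \S\ref{parcompact}, and conclude in \S\ref{parproof}.

\subsection{Algebraic Oka models}\label{parmodels}

\begin{lem}\label{lemOkakill}
Let $W$ be an Oka variety, let $g:M\to W^{\an}$ be continuous, and let $u\in H^k(W^{\an},\Z/m)$ with $k\geq1$. Then $g^*u$ is effaceable.
\end{lem}

\begin{proof}
By Proposition \ref{propOka} and Artin's theorem for $W$, the class $g^*u$ comes from $H^k_{\et}(\Spec(A),\Z/m)$. Apply Lemma \ref{lemaic}.
\end{proof}

For $k\geq2$, let $Y_k=\bS^k\cup_me^{k+1}$ be the Moore space, with fundamental class $y_k\in H^k(Y_k,\Z/m)$.

\begin{lem}\label{lemmodels}
\textup{(i)} For $N\geq2$, the lens space $\bS^{2N-1}/\mu_m$ has the homotopy type of an Oka variety.

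\textup{(ii)} For $k\geq2$, there are an Oka variety $W$ and a map $Y_k\to W^{\an}$ such that $y_k$ comes from $H^k(W^{\an},\Z/m)$.
\end{lem}

\begin{proof}
Homogeneous spaces are Oka, as are complements of algebraic subsets of codimension $\geq2$ in $\C^n$, and affine bundles over Oka manifolds \cite[\S5.6]{For}. Quotients of $\SL_n$ by reductive subgroups are affine.

For (i), take the quotient of $\{\sum_{i=1}^Nw_iv_i=1\}$ by the action $(w,v)\mapsto(\zeta w,\zeta^{-1}v)$ of $\mu_m$. It is homogeneous under $\SL_N$.

For $k=2$, take $W=\SL_{m^2}/\mathrm{PGL}_m$, where $\mathrm{PGL}_m$ acts on matrices by conjugation. For $k=3$, take $W=\SL_{2m}/\SL_2$, where the block diagonal embedding induces multiplication by $m$ on $\pi_3$. In both cases, $W^{\an}$ is $(k-1)$-connected and $\pi_k(W^{\an})=\Z/m$. A generator of this group extends to the required map.

Now assume $k\geq4$. Let $T=\{F=0\}\subset\C^n$ be a connected algebraic hypersurface along which $dF$ does not vanish. As $\C^n$ is contractible, $\Sigma(\C^n\setminus T)$ is equivalent to the Thom space $\Sigma^2(T_+)$ of the trivial normal bundle. For $j\geq1$, we deduce that
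$$\C^{n+j}\setminus(T\times\{0\})\simeq(\C^n\setminus T)*\bS^{2j-1}\simeq\Sigma^{2j+1}(T_+).$$
The affine variety $W=\{Fv_0+w_1v_1+\dots+w_jv_j=1\}$ is an affine bundle over this complement. It is thus an Oka variety that has $\Sigma^{2j+1}T$ as a homotopy retract.

We apply this to the smooth surface $Z=\{x^2z+x=y^m\}\subset\C^3$, a standard rational homology plane. The complement in $Z$ of the line $D=\{x=y=0\}$ is $\C^\times\times\C$, with coordinates $(x,y)$. Since $x$ vanishes to order $m$ along $D$, the Gysin sequence reads
$$0\to H_2(Z)\to\Z\xrightarrow{\,m\,}\Z\to H_1(Z)\to0,$$
and $Z$ has no higher homology. Hence $\Sigma^{k-1}Z\simeq Y_k$. Taking $T=Z$ settles the case $k=2j+2$. For $k=2j+3$, take $T=\{t(x^2z+x-y^m)=1\}\subset\C^4$. Then $T\simeq\C^3\setminus Z$, so $\Sigma^{2j+1}T\simeq\Sigma^{2j+2}(Z_+)$ retracts onto $Y_k$.
\end{proof}

\subsection{Compact subsets}\label{parcompact}

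\begin{prop}\label{propcompact}
Let $A$ be any Fr\'echet algebra and let $K\subset M$ be compact and convex. For $k\geq1$, every $\alpha\in H^k(K,G)$ is effaceable.
\end{prop}

\begin{proof}
We take $G=\Z/m$ and use induction on $k$. If $k=1$, then $\alpha$ is pulled back from a finite-dimensional lens space. Apply Lemmas \ref{lemmodels}(i) and \ref{lemOkakill} to $A_K$. They show that $\alpha$ vanishes on the zero set in $K\times\C^r$ of a monic system $(P_i)$ over $A_K$, and therefore on a neighborhood of this compact set. If we approximate the nonleading coefficients of the $P_i$ closely enough by elements of $A$, the zero set stays in this neighborhood. So $\alpha$ is effaceable.

Let $k\geq2$ and suppose that $\alpha$ is not effaceable. Cohomology takes decreasing intersections of compact sets to colimits. By Zorn's lemma, we may thus assume that $\alpha$ is effaceable on every compact convex $K'\subsetneq K$.

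As $\alpha\neq0$, the set $K$ has two distinct points, so there is $f\in A$ such that $\operatorname{Re}\hat f$ takes both signs on $K$. The sets $K^\pm=K\cap\{|e^{\pm\hat f}|\leq1\}$ are convex, are strictly smaller than $K$, and cover $K$. Choose a monic extension $B$ such that $\alpha$ vanishes on both $K^+_B$ and $K^-_B$. Then $\alpha|_{K_B}$ is the Mayer--Vietoris boundary of a class of degree $k-1$ on the convex set $K_B^+\cap K_B^-$. That class is effaceable by induction, so $\alpha$ is effaceable, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thkill}}\label{parproof}

Fix $d$. We consider all pairs $(A,K)$ where $K\subset M$ is nonempty, compact and convex, and compact subsets of $M\setminus K$ have dimension $\leq d$. A map of compact spaces with finite fibers does not lower dimension. So if $B$ is a monic extension, then $(B,K_B)$ is such a pair, for the same $d$.

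The paracompact space $\oM=M/K$ has dimension $\leq d$. Indeed, its closed subsets that avoid the base point do, by the countable sum theorem, and this suffices by a lemma of Dowker. In particular, any map from $\oM$ to a CW complex factors up to homotopy through a complex of dimension $\leq d$.

Let $(*_k)$ be the assertion that, for all such pairs and all $G$, every class in $H^k(M,G)$ is effaceable. Proposition \ref{propcompact} and the exact sequence
$$H^{k-1}(K,G)\to H^k(\oM,G)\to H^k(M,G)\to H^k(K,G)$$
have two consequences.
\begin{enumerate}
\item[(a)] If $k\geq1$, a class in $H^k(M,G)$ comes from $\oM$ after a monic extension. In particular, $(*_k)$ holds for $k>d$.
\item[(b)] If $k\geq2$ and $(*_k)$ holds, a class in $H^k(\oM,G)$ vanishes on $M(B)/K_B$ for some monic extension $B$.
\end{enumerate}

Let $1\leq k\leq d$ and assume $(*_j)$ for all $j>k$. Fix $\alpha\in H^k(M,\Z/m)$. By (a), we may suppose that $\alpha$ is induced by a map $\psi:\oM\to K(\Z/m,k)$. If $k=1$, then $\psi$ deforms into a finite-dimensional lens space, and Lemmas \ref{lemmodels}(i) and \ref{lemOkakill} apply.

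If $k\geq2$, let $(\tau_iY_k)_{i\geq k}$ be the Postnikov tower of $Y_k$, which starts with $K(\Z/m,k)$. The obstruction to lifting a map $\oM\to\tau_iY_k$ to $\tau_{i+1}Y_k$ lies in $H^{i+2}(\oM,\pi_{i+1}(Y_k))$. The coefficient group is finite by Serre's theorem, so (b) kills the obstruction on a monic extension. After finitely many extensions, $\psi$ lifts to $\tau_dY_k$. It then lifts to $Y_k$, because $\dim\oM\leq d$. Lemmas \ref{lemmodels}(ii) and \ref{lemOkakill} show that $\alpha$ is effaceable. \qed

\section{The comparison theorem}\label{seccompa}

\subsection{Constructible coefficients}

\begin{thm}\label{thcompa}
Suppose that $M(A)$ is finite-dimensional at infinity. Then \eqref{compa} is bijective for all $k$ when $X$ is proper of finite presentation and $\LL$ is constructible.
\end{thm}

\begin{proof}
By Lemma \ref{lembc} and the Leray spectral sequences, we may assume that $X=\Spec(A)$. Denote the morphism \eqref{compa} by $c^k$.

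Every constructible sheaf embeds in a finite sum of sheaves $\pi_*\Z/m$, with $\pi:Z\to X$ finite and of finite presentation \cite[Lemma 09Z7]{SP}. For such a sheaf, Lemma \ref{lembc} identifies $c^k$ with the map $H^k_{\et}(Z,\Z/m)\to H^k(Z^{\an},\Z/m)$. Lemma \ref{lemidem} and left exactness imply that $c^0$ is bijective for all $\LL$.

We claim that, for $k\geq1$, any class in the source or target of $c^k$ is killed by some injection $\LL\to\LL'$ of constructible sheaves. We may take $\LL=\pi_*\Z/m$. It suffices to kill the class on the spectrum $\pi':Z'\to X$ of a monic extension of $\cO(Z)$, since we can then set $\LL'=\pi'_*\Z/m$.

For the source, this is Lemma \ref{lemaic}. For the target, write $Z=\Spec(B/I)$ with $B$ a monic extension of $A$. The space $Z^{\an}=M(B/\bar I)$ is finite-dimensional at infinity. Theorem \ref{thkill} kills the class on a monic extension of $B/\bar I$. Any lift of this extension to $B/I$ has the same analytification, which proves the claim.

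Now assume that $c^{k-1}$ is bijective for all $\LL$. By the claim, a class in the target of $c^k$ is the boundary of a class in some $H^{k-1}(M,(\LL'/\LL)^{\an})$. So $c^k$ is onto. Likewise, a class $\alpha\in\ker(c^k)$ is the boundary of some $\beta\in H^{k-1}_{\et}(X,\LL'/\LL)$. Then $c^{k-1}(\beta)$ lifts to $\LL'^{\an}$, so $\beta$ lifts to $\LL'$, and $\alpha=0$.
\end{proof}

\subsection{Torsion coefficients}

\begin{cor}\label{corOka}
Suppose that $M(A)$ is finite-dimensional at infinity. Let $A\to A'$ be a continuous morphism of Fr\'echet algebras that induces a homeomorphism of spectra, such as $A\to C(M)$. Then $H^k_{\et}(X,\LL)\simeq H^k_{\et}(X_{A'},\LL)$ for all proper $A$-schemes $X$ and all torsion sheaves $\LL$.
\end{cor}

\begin{proof}
The scheme $X$ is closed in a proper $A$-scheme of finite presentation \cite[Lemma 09ZR]{SP}. Pushing $\LL$ forward, we may assume that $X$ is of finite presentation. Both sides commute with filtered colimits in $\LL$, so we may also assume that $\LL$ is constructible. Theorem \ref{thcompa} then identifies both with $H^k(X^{\an},\LL^{\an})$.
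\end{proof}

\section{Application to algebras of holomorphic functions}\label{sechol}

Let $A\subset\cO(S)$ be a closed subalgebra. We compute the dimension of $M=M(A)$ in \S\ref{pardim} and treat the case of infinite rank in \S\S\ref{partop}--\ref{parinf}.

We may replace $S$ with the disjoint union of the members of a countable Stein open covering. This changes neither the topology nor the rank of $A$, so we assume that $S$ is Stein. Choose the $p_j$ to be restrictions of seminorms defining the topology of $\cO(S)$, and let $K_j\subset S$ be the corresponding compact sets. The spectral radius formula gives $\sup_{M_j}|\hat a|=\sup_{K_j}|a|$ for $a\in A$. Hence, for $a\in A^n$, the set $\hat a(M_j)$ lies in the polynomial hull $H_j(a)$ of $a(K_j)$.

\subsection{The dimension of the spectrum}\label{pardim}

\begin{lem}\label{lempolar}
Let $a\in A^n$ with $n\geq1$, and let $U\subset S$ be an open set containing $K_j$. If $a(U)$ has an interior point, then $a$ has a holomorphic section over some ball of $\C^n$. Otherwise, $H_j(a)$ has Hausdorff dimension $\leq2n-2$.
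\end{lem}

\begin{proof}
The set $U$ is a countable union of manifolds on which $a$ has constant rank. If one of these ranks is $n$, we get a section. If not, $a(U)$ is a countable union of submanifolds of dimension $<n$. By Josefson's theorem \cite[\S4.7]{Kli}, it is then contained in $\{u=-\infty\}$ for a plurisubharmonic function $u\not\equiv-\infty$ on $\C^n$. Polynomial and plurisubharmonic hulls agree, so $H_j(a)\subset\{u=-\infty\}$. A polar subset of $\R^{2n}$ has Hausdorff dimension $\leq 2n-2$.
\end{proof}

\begin{prop}\label{propdim}
One has $\dim M=2\rk(A)$.
\end{prop}

\begin{proof}
A section as in Lemma \ref{lempolar} embeds a closed ball of $\C^n$ in $M$. Thus $\dim M\geq2\rk(A)$.

Suppose that $r=\rk(A)$ is finite. Fix $x\in A^N$ and set $E=\hat x(M_j)$. By Lemma \ref{lempolar}, the set $\lambda(E)$ has Hausdorff dimension $\leq2r$ for every linear map $\lambda:\C^N\to\C^{r+1}$. The same bound for $E$ follows from Kaufman's projection argument (see \cite[Chapters 8--9]{Mat}), which we recall.

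If the bound failed, Frostman's lemma would give a probability measure $\mu$ on $E$ with finite energy $\iint|z-w|^{-s}\,d\mu\,d\mu$ for some $s$ with $2r<s<2r+2$. For Gaussian $\lambda$, the mean of $|\lambda(v)|^{-s}$ is a finite constant times $|v|^{-s}$. So some $\lambda_*\mu$ would have finite $s$-energy, and $\lambda(E)$ would have Hausdorff dimension $\geq s$, a contradiction.

Covering dimension is at most Hausdorff dimension, so $\dim E\leq2r$. The compact space $M_j$ is the inverse limit of the sets $E$, so $\dim M_j\leq2r$. The countable sum theorem gives $\dim M\leq2r$.
\end{proof}

\subsection{A topological obstruction}\label{partop}

Fix a prime $\ell$. Let $N_i=(\bS^1\times\bS^1)^i$, and let $\omega_i\in H^2(N_i,\Z)$ be the sum of the orientation classes of the $i$ factors. The next lemma uses an integrality argument familiar from the topological period-index problem.

\begin{lem}\label{lemtorus}
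Let $K$ be a finite CW complex and let $y\in H^2(K,\Z/\ell)$. For $i\gg0$, no map $N_i\to K$ pulls $y$ back to $\omega_i\bmod\ell$.
\end{lem}

\begin{proof}
Choose a model of $K(\Z/\ell,2)$ with finite skeleta $E_d$. We may assume that $K=E_d$ with $d\geq3$ and that $y$ is the fundamental class. By a theorem of Serre \cite[Th\'eor\`eme 1.6]{Gro}, every torsion class in $H^3(E_{d+1},\Z)=\Z/\ell$ is the class of a projective bundle. So there is a $\mathrm{PU}(r)$-bundle $P$ on $E_{d+1}$ with nonzero characteristic class
$$w\in H^2(E_{d+1},\Z/r)=\operatorname{Hom}(\Z/\ell,\Z/r).$$
Thus $\ell$ divides $r$, and $w=(er/\ell)\,y$ with $e$ prime to $\ell$. The reduced rational cohomology of $E_{d+1}$ is concentrated in degree $d+1$. Hence the rational characteristic classes of $P|_K$ vanish in positive degrees.

Suppose that a map $N_i\to K$ as in the statement exists. The pullback of $w$ lifts to the integral class $(er/\ell)\omega_i$. So the pullback of $P$ is the projectivization of a rank $r$ vector bundle $F$ with $c_1(F)=(er/\ell)\omega_i$. As $\ch(F)\exp(-c_1(F)/r)$ is a rational characteristic class of $P$, it equals $r$. Therefore
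$$\int_{N_i}\ch(F)=r\int_{N_i}\exp(e\omega_i/\ell)=r(e/\ell)^i.$$
The Chern character is integral on a torus, so $\ell^i$ divides $r$.
\end{proof}

\subsection{Algebras of infinite rank}\label{parinf}

\begin{lem}\label{lemapprox}
Assume that $\rk(A)=\infty$. Let $T$ be a compact polyhedron and let $j\geq1$. There is a continuous map $\iota:T\to M$ such that $\{\hat b\circ\iota\mid p_j(b)<\varepsilon\}$ is dense in $C(T)$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
Choose $n$ such that $T$ embeds in $\R^n$ and $n$ exceeds the dimension of some neighborhood of $K_j$. By Lemma \ref{lempolar}, there is $a\in A^n$ with a section $s$ over a ball $\Delta$, and $H_j(a)$ does not contain $\Delta$. After shrinking $\Delta$, there is a polynomial $q$ with $|q|<1$ on $H_j(a)$ and $|q-3|<1$ on $\Delta$. Embed $T$ in the intersection of $\Delta$ with a translate of $\R^n$, and let $\iota$ be induced by $s$.

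Given $\psi\in C(T)$, first approximate it by a polynomial $P$ on $\C^n$. Then use Runge's theorem to choose a polynomial $e$ in one variable that is close to $0$ on $\{|z|\leq1\}$ and close to $1$ on $\{|z-3|\leq1\}$. The element $b=e(q(a))P(a)$ approximates $\psi$ on $T$. Since the spectrum of $q(a)$ in $A_j$ lies in the open unit disk, $p_j(b)$ can be made arbitrarily small.
\end{proof}

\begin{prop}\label{propinf}
If $\rk(A)=\infty$, then $H^3_{\et}(\Spec(A),\Z/\ell)\to H^3(M,\Z/\ell)$ is not injective.
\end{prop}

\begin{proof}
Let $\Omega\subset\SL_2(\C)$ be a contractible semialgebraic open neighborhood of $1$, and let $u$ generate $H^3(\SL_2(\C),\Omega;\Z)=H^3(\bS^3,\Z)$. Let $T_i$ be the cone on $N_i$, so that the boundary map $\delta:H^2(N_i)\to H^3(T_i,N_i)$ is bijective.

The map $[\Sigma N_i,\bS^3]\to H^3(\Sigma N_i,\Z)$ is additive, and each summand of $\omega_i$ is pulled back from $\bS^2$. Hence there is a map $c_i:(T_i,N_i)\to(\SL_2(\C),1)$ with $c_i^*u=\delta\omega_i$.

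We construct a path from $1$ to some $g$ in $\SL_2(A)$, and maps $\iota_i:T_i\to M$, such that $\hat g\circ\iota_i$ is homotopic to $c_i$ as a map $(T_i,N_i)\to(\SL_2(\C),\Omega)$. Set $g_0=1$. Given $g_{i-1}$, choose $j\geq i$ such that $M_j$ contains the images of $\iota_1,\dots,\iota_{i-1}$. Let $\iota_i$ be given by Lemma \ref{lemapprox} for $T_i$ and $j$.

Since $T_i$ is contractible, $(\hat g_{i-1}\circ\iota_i)^{-1}c_i$ lies in the identity component of $\SL_2(C(T_i))$. It is therefore a finite product of elementary matrices. Approximate their off-diagonal entries by elements of $A$ with small seminorm $p_j$, and call the resulting product $e_i$. Set $g_i=g_{i-1}e_i$. Then $\hat g_i\circ\iota_i$ is as close to $c_i$ as we wish. Scaling these entries joins $g_{i-1}$ to $g_i$ by a path of arbitrarily small $p_j$-diameter. If the errors decrease fast enough, the paths concatenate to a path from $1$ to $g=\lim g_i$, and $g$ has the required property.

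By Artin's theorem, $u$ defines a class in $H^3_{\et}(\SL_2,\Z/\ell)$. Its pullback $g^*u\in H^3_{\et}(\Spec(A),\Z/\ell)$ vanishes on $M$, because $\hat g$ is null-homotopic.

Suppose that $g^*u=0$. By continuity of \'etale cohomology, $g$ factors through a morphism $\pi:V\to\SL_2$ of affine varieties on which $u\bmod\ell$ vanishes. The relative class $\pi^*u\bmod\ell$ is then the boundary of some $y\in H^2(\pi^{-1}(\Omega),\Z/\ell)$. The $\iota_i$ induce maps $f_i:(T_i,N_i)\to(V^{\an},\pi^{-1}(\Omega))$, and
$$\delta f_i^*y=c_i^*u=\delta\omega_i\pmod\ell.$$
So $f_i^*y=\omega_i\bmod\ell$ for all $i$. The semialgebraic set $\pi^{-1}(\Omega)$ has the homotopy type of a finite complex, so this contradicts Lemma \ref{lemtorus}.
\end{proof}

\begin{thm}\label{thiff}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thB} are equivalent.
\end{thm}

\begin{proof}
Proposition \ref{propdim} and Theorem \ref{thcompa} give (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Proposition \ref{propinf}.
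\end{proof}

\section{Nonproper schemes}\label{secnonproper}

We prove a purity lemma in \S\ref{parpurity}, use it to remove normal crossings divisors in \S\ref{parsnc}, and deduce Theorem \ref{thC} in \S\ref{pardev}. Set $\Lambda=\Z/m$, which we identify with $\mu_m$.

\subsection{Purity}\label{parpurity}

We use the Fujiwara--Gabber theorem in its nonnoetherian form \cite[Theorem 6.11]{BM}: if a ring $R$ is henselian along $(t)$ and has $t$-adic completion $\widehat R$, then $R[1/t]$ and $\widehat R[1/t]$ have the same \'etale cohomology with coefficients in $\Lambda$. The Taylor expansion below is a classical device of Zariski.

\begin{lem}\label{lempurity}
Let $R$ be a $\C$-algebra with a derivation $\partial$ and an element $t$ such that $\partial t=1$. Let $j:\Spec(R[1/t])\to\Spec(R)$ be the inclusion. Then $j_*\Lambda=\Lambda$, the sheaf $\RR^1j_*\Lambda$ is the constant sheaf $\Lambda$ on $\{t=0\}$ generated by the Kummer class of $t$, and $\RR^qj_*\Lambda=0$ for $q\geq2$.
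\end{lem}

\begin{proof}
We check this on stalks. Derivations extend along \'etale maps, so we may assume that $R$ is strictly henselian and that $t$ is not a unit. Set $R_0=R/t$. The ring morphism
$$R\to R_0[[T]],\qquad a\mapsto\sum_{n\geq0}(\partial^na\bmod t)\,T^n/n!$$
sends $t$ to $T$. The composite $R_0\twoheadrightarrow t^nR/t^{n+1}R\to R_0T^n$ is bijective for all $n$. Hence $\widehat R\simeq R_0[[T]]$.

The henselization $R'$ of $R_0[T]$ at the origin of the closed fiber has the same $T$-adic completion. So $R[1/t]$ and $R'[1/T]$ have the same cohomology, compatibly with Kummer classes. The lemma now follows from relative purity for the zero section of $\A^1_{R_0}$ \cite[XVI, \S3]{SGA4}.
\end{proof}

\subsection{Normal crossings divisors}\label{parsnc}

Let $S$ be a Stein manifold, let $V$ be a smooth affine variety, and let $\varphi:S\to V^{\an}$ be holomorphic. We say that $\varphi$ is \emph{transverse} to a smooth variety $g:Z\to V$ over $V$ if the images of $d\varphi_s$ and $dg_z$ span the tangent space of $V$ whenever $\varphi(s)=g(z)$.

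\begin{prop}\label{propsnc}
Let $g:\overline Y\to V$ be proper with $\overline Y$ smooth. Let $D_1,\dots,D_r\subset\overline Y$ be smooth divisors with normal crossings, and let $Y$ be the complement of their union. Assume that $\varphi$ is transverse to $\overline Y$ and to all intersections of the $D_i$. Then \eqref{compa} is bijective for $X=Y_\varphi$ and $\LL=\Lambda$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being Theorem \ref{thcompa}. Set $E=D_r$. We claim that Zariski-locally near any point $\xi\in E_\varphi$, there is a derivation $\partial$ of $\overline Y_\varphi$ with $\partial t=1$, where $t$ is a local equation of $E$.

Choose holomorphic vector fields $\theta_1,\dots,\theta_p$ generating the tangent bundle of $S$. Together with $d\varphi$ and $dg$, they define a morphism $\cO^{\oplus p}\oplus T_E\to T_V$ of vector bundles pulled back to the scheme $E_\varphi$. The locus where it is not surjective is proper and of finite presentation over $\cO(S)$. Its analytification is empty by transversality. The locus itself is therefore empty, by Theorem \ref{thcompa} for $k=0$.

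Choose an affine open set $\Spec(C)\subset\overline Y$ around the image of $\xi$, with \'etale coordinates $t=t_0,t_1,\dots,t_q$ and dual derivations $\eta_0,\dots,\eta_q$. Choose also \'etale coordinates $v_1,\dots,v_N$ on $V$ near the image of $\xi$. Near $\xi$, the scheme $\overline Y_\varphi$ is cut out in $\Spec(\cO(S)\otimes_\C C)$ by the functions $F_i=g^*v_i-\varphi^*v_i$.

By the previous paragraph, the derivatives of the $F_i$ along $\theta_1,\dots,\theta_p,\eta_1,\dots,\eta_q$ form a matrix of rank $N$ at $\xi$. After inverting a minor, we can add to $\eta_0$ a linear combination of these derivations so as to annihilate all the $F_i$. The resulting derivation descends to $\overline Y_\varphi$ and sends $t$ to $1$. This proves the claim.

Let $Y'=\overline Y\setminus(D_1\cup\dots\cup D_{r-1})$ and $E'=E\cap Y'$, and let $j:Y_\varphi\to Y'_\varphi$ be the inclusion. By Lemma \ref{lempurity}, the nonzero sheaves $\RR^qj_*\Lambda$ are the constant sheaves on $Y'_\varphi$ and $E'_\varphi$, generated by $1$ and by the Kummer class. By transversality, $(E'_\varphi)^{\an}$ is a smooth divisor with local equation $t$ in the manifold $(Y'_\varphi)^{\an}$. So the sheaves $\RR^qj^{\an}_*\Lambda$ have the same description, and $(\RR^qj_*\Lambda)^{\an}\simeq\RR^qj^{\an}_*\Lambda$. The induction hypothesis for $Y'$ and $E'$ now shows that the Leray spectral sequences of $j$ and $j^{\an}$ are isomorphic.
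\end{proof}

\begin{rem}
For $V=\overline Y=\A^1$, we get $H^k_{\et}(\Spec(\cO(S)[1/a]),\Lambda)\simeq H^k(\{a\neq0\},\Lambda)$ whenever $0$ is a regular value of $a\in\cO(S)$.

The proposition also applies to the complement of the zero scheme of a transverse section of a rank $c$ vector bundle. To see this, let $V$ be the variety of pairs formed by an idempotent matrix of rank $c$ and a vector in its image, and let $\overline Y$ be the blow-up of the locus where the vector vanishes. So the comparison morphism that is circumvented in \cite[\S5.3]{Ben3} is in fact bijective.
\end{rem}

\subsection{The general case}\label{pardev}

\begin{thm}\label{thnonproper}
Let $Y\to V$ and $\LL$ be as in Theorem \ref{thC}. There is a finite partition of $V$ into smooth locally closed subvarieties such that \eqref{compa} is bijective for $(Y_\varphi,\LL)$ whenever $\varphi$ is transverse to all of them.
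\end{thm}

\begin{proof}
Call a bounded constructible complex on $Y$ \emph{good} if there are finitely many smooth varieties over $V$ such that its comparison morphisms on $Y_\varphi$ are bijective for all $\varphi$ transverse to them. Good complexes are stable under shifts, cones and direct summands.

If $p:Y'\to Y$ is proper and $Y'$ is smooth, then $\RR p_*\Lambda$ is good. Indeed, $Y'$ has a normal crossings compactification over $V$, by the theorems of Nagata and Hironaka. We can thus combine Proposition \ref{propsnc} with proper base change and Lemma \ref{lembc}.

We show that $\LL$ is good by induction on the dimension $e$ of its support. After filtering $\LL$, we may assume that $\LL=i_!\mathbb M$, where $i:U\to Y$ is a smooth connected locally closed subvariety of dimension $e$ and $\mathbb M$ is a locally constant sheaf of $\Z/\ell$-modules, with $\ell$ prime.

A Sylow subgroup of the monodromy group gives a finite \'etale cover $\pi:U'\to U$ of degree prime to $\ell$ on which $\mathbb M$ is an iterated extension of constant sheaves. As $\mathbb M$ is a direct summand of $\pi_*\pi^*\mathbb M$, we reduce to $\LL=i_!\pi_*\Z/\ell$. Factor $i\circ\pi$ as a dense open immersion $U'\subset Y'$, with $Y'$ smooth, followed by a proper map $p$. The cone of $\LL\to\RR p_*\Z/\ell$ is supported on $p(Y'\setminus U')$, which has dimension $<e$. Hence $\LL$ is good.

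Let $g:Z\to V$ be the disjoint union of the smooth varieties so obtained. For an irreducible subvariety $\Sigma\subset V$, partition $g^{-1}(\Sigma)$ into smooth varieties. By generic smoothness, they are all smooth over a smooth dense open subset of $\Sigma$. Noetherian induction therefore yields a finite partition of $V$ into smooth strata $\Sigma$ such that $dg(T_zZ)\supset T_{g(z)}\Sigma$ whenever $g(z)\in\Sigma$. A map transverse to these strata is transverse to $Z$.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[Aok]{Aok} K. Aoki, \emph{The Oka principle for \'etale Chow groups}, arXiv:2609.09871.

\bibitem[Are]{Are} R. Arens, \emph{Dense inverse limit rings}, Michigan Math. J. 5 (1958).

\bibitem[Ben1]{Ben1} O. Benoist, \emph{\'Etale cohomology of algebraic varieties over Stein compacta}, arXiv:2305.06054.

\bibitem[Ben2]{Ben2} O. Benoist, \emph{On the field of meromorphic functions on a Stein surface}, preprint.

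\bibitem[Ben3]{Ben3} O. Benoist, \emph{\'Etale cohomology of Stein algebras}, arXiv:2604.05625.

\bibitem[BH]{BH} O. Benoist and J. Hotchkiss, \emph{The Brauer group of a Stein algebra}, arXiv:2602.21024.

\bibitem[BM]{BM} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).

\bibitem[Bis]{Bis} E. Bishop, \emph{Holomorphic completions, analytic continuation, and the interpolation of semi-norms}, Ann. of Math. 78 (1963).

\bibitem[Bru]{Bru} A. Brudnyi, \emph{Oka principle on the maximal ideal space of $H^\infty$}, arXiv:1707.01482.

\bibitem[Dav]{Dav} A. M. Davie, \emph{Homotopy in Fr\'echet algebras}, Proc. London Math. Soc. 23 (1971).

\bibitem[Eng]{Eng} R. Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, 1995.

\bibitem[Fo]{Fo} O. Forster, \emph{Zur Theorie der Steinschen Algebren und Moduln}, Math. Z. 97 (1967).

\bibitem[For]{For} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

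\bibitem[Gol]{Gol} H. Goldmann, \emph{Uniform Fr\'echet algebras}, North-Holland, 1990.

\bibitem[Gra]{Gra} H. Grauert, \emph{Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. 81 (1963).

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Le groupe de Brauer I}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[GKW]{GKW} B. Guo, Y. Kusakabe and P.-C. Wang, \emph{Oka realizations, fundamental groups, and holomorphic cofibrations}, arXiv:2610.17044.

\bibitem[Hub]{Hub} P. J. Huber, \emph{Homotopical cohomology and \v Cech cohomology}, Math. Ann. 144 (1961).

\bibitem[Kli]{Kli} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

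\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tay]{Tay} J. L. Taylor, \emph{Topological invariants of the maximal ideal space of a Banach algebra}, Adv. Math. 19 (1976).

\end{thebibliography}

\end{document}
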